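# A short proof of the structure theorem for Leavitt path algebras of polynomial growth

Claude

*Autonomous unpublished manuscript*

We derive the invariant chain of ideals of a Leavitt path algebra of polynomial growth directly from the defining relations.

Leavitt path algebra | Gelfand–Kirillov dimension | invariant ideal

Leavitt path algebras go back to Abrams and Aranda Pino (1) and to Ara, Moreno, and Pardo (2). Those of polynomial growth were studied by Alahmadi, Alsulami, Jain, and Zelmanov (3, 4), whose structure theorem is the subject of this note.

Fix a field $F$ and a finite directed graph $\Gamma=(V,E)$ with source and range maps $s,r:E\to V$. A *sink* is a vertex that emits no edge. A *path* is either a vertex (length $0$) or a sequence of edges $p=e_1\dots e_n$ in which each edge begins where the preceding one ends. We write $s(p)$ and $r(p)$ for its first and last vertex. The $F$ algebra $L=L(\Gamma)$ has generators $v\in V$ and $e,e^*$ for $e\in E$, subject to

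(i) $vw=\delta_{v,w}v$ for $v,w\in V$;

(ii) $s(e)e=er(e)=e$ and $r(e)e^*=e^*s(e)=e^*$ for $e\in E$;

(iii) $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in E$;

(iv) $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink.

Its identity is the sum of the vertices. It has an involution $*$ fixing the vertices and exchanging $e$ with $e^*$, and a $\mathbb Z$ grading with $\deg v=0$, $\deg e=1$, $\deg e^*=-1$. *Polynomial growth* means that $\dim_FG^n$ is bounded by a polynomial in $n$, where $G$ is the span of the generators. By ref. 3 this holds exactly when the cycles of $\Gamma$ are pairwise disjoint; we will not need that criterion.

For a nonempty set $P$, denote by $M_P(R)$ the algebra of $P\times P$ matrices over $R$ with finitely many nonzero entries. We write $M_n(R)$ if $|P|=n$ and $M_\infty(R)$ if $P$ is countably infinite.

**Theorem 1** (4). *If $L(\Gamma)$ has polynomial growth, then there are ideals*
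$$(0)\subseteq I_0\subsetneq I_1\subsetneq\dots\subsetneq I_m=L(\Gamma)$$
*with the following properties.*

*a) $I_0$ is a finite direct sum of algebras $M_n(F)$, $1\le n\le\infty$.*

*b) For $0\le i<m$, the factor $I_{i+1}/I_i$ is a finite direct sum of algebras $M_n(F[t^{-1},t])$, $1\le n\le\infty$.*

*c) Every automorphism of $L(\Gamma)$, even as a ring, maps each $I_i$ onto itself.*

**Remark 1:** As in ref. 4, $I_0$ is the locally finite radical. This is checked after the proof.

In ref. 4 the chain is built from hereditary saturated sets of vertices. Its invariance is deduced from separate characterizations of $I_0$, by local finiteness, and of the higher terms, by the growth of the spaces $aG^na$. Rangaswamy revisited the structure theorem (5) and extended it to arbitrary graphs (6), and Koç and Özaydın refined the chain (7). Theorem 1 can now also be assembled from the general theory. One combines the descriptions of the socle, of the ideal generated by the cycles without exits, and of the graded quotients (8) with the invariance of the second of these ideals. That invariance is obtained from primitive idempotents in ref. 9 (Theorem 6.11), and from the classification of graded ideals and local noetherianity in ref. 10. See ref. 11 for the passage to chains.

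The proof below uses none of this theory. Its point is that two ideals which are matrix algebras over $F$ or $F[t^{-1},t]$ either coincide or annihilate each other (Lemma 2). This one observation gives both the direct sum decompositions and the invariance, so the matrix structure of the factors is the only characterization we need. We also work in the quotients of $L$ as they stand, without identifying them as Leavitt path algebras, and we need neither a basis nor a representation of $L$.

The other two lemmas are known, and we give short proofs of them. The matrix units of Lemma 3 are the standard ones (8, 12), and the exponential growth argument in it comes from ref. 3. Lemma 4 is a case of the density criterion in ref. 13 (Proposition 1.10), proved by the usual argument for graded uniqueness (14). The results of ref. 4 on the Toeplitz algebra are not considered here.

Call an ideal of a ring a *block* if it is isomorphic, as a ring, to some $M_P(R)$ with $R=F$ or $R=F[t^{-1},t]$. Multiplication by matrix units shows that the ideals of $M_P(R)$ are the sets $M_P(\mathfrak a)$, where $\mathfrak a$ is an ideal of $R$. In particular, a block is a simple ring exactly when $R=F$. Also, every element $x$ of a block $B$ satisfies $x=ux$ for some $u\in B$.

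**Lemma 2.** *If $B$ and $B'$ are distinct blocks of a ring, then $BB'=(0)$.*

*Proof:* Put $D=B\cap B'$. For $x\in D$ choose $u\in B$ and $u'\in B'$ with $ux=u'x=x$. Then $x=(uu')x$ and $uu'\in D$, so $D=D^2$. Inside $B\cong M_P(R)$ we therefore have $D=M_P(\mathfrak a)$ with $\mathfrak a=\mathfrak a^2$. As $R$ is a principal ideal domain, $\mathfrak a$ is $(0)$ or $R$. Thus $D\ne(0)$ would give $D=B$ and, by symmetry, $D=B'$. Hence $BB'\subseteq D=(0)$. ∎

From now on $L$ has polynomial growth, and $A$ is the quotient of $L$ by an ideal generated by a set of vertices, possibly empty. The grading, the involution, and polynomial growth pass to $A$.

By (ii), the vertices and edges that are nonzero in $A$ form a subgraph $\Gamma_A$. Dropping the generators that vanish, we see that $A$ is generated by the vertices and edges of $\Gamma_A$ and their stars, and that these satisfy (i)–(iv) for $\Gamma_A$. By (iv), *every sink of $\Gamma_A$ is a sink of $\Gamma$*. Through Corollary 5, all vertices, edges, and paths are taken in $\Gamma_A$. Relations (i)–(iii) give two rules.

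**[1]** For paths $p,q$ we have $p^*p=r(p)\neq0$, and $p^*q=0$ if neither is an initial subpath of the other.

**[2]** If $g$ is a generator and $p$ is a path of length $n\ge1$, then $gp$ is zero or a path of length at least $n-1$ ending at $r(p)$.

Call a vertex $v$ *terminal* if every path starting at $v$ can be continued to end at $v$. Sinks are terminal. From any vertex one can reach a terminal one: among the vertices within reach, take one from which the fewest vertices can be reached.

**Lemma 3.** *For a terminal vertex $v$, the algebra $AvA$ is isomorphic to $M_P(R)$, where $P$ is finite or countable, $R\cong F$ if $v$ is a sink, and $R\cong F[t^{-1},t]$ otherwise.*

*Proof:* If $v$ is a sink, set $c=v$. Otherwise let $c=e_1\dots e_k$, $k\ge1$, be a path from $v$ to $v$ that does not visit $v$ in between. It is unique. Indeed, if $d$ were another, then by [1] the $2^n$ words of length $n$ in $c,d$ would satisfy $w^*w'=\delta_{w,w'}v$. They would thus be linearly independent, contrary to polynomial growth. So every path from $v$ to $v$ is a power of $c$.

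If $s(e)=s(e_i)$, then $e_1\dots e_{i-1}e$ can be continued to $v$, hence to a power of $c$, and so $e=e_i$. Now (iv) reads $e_ie_i^*=s(e_i)$, which gives $cc^*=v$.

In both cases, then, $c$ is invertible in $vAv$ with inverse $c^*$. Let $R$ be the span of the powers $c^n$, $n\in\mathbb Z$. For a sink $R=Fv$. Otherwise these powers are nonzero and have distinct degrees, so $R\cong F[t^{-1},t]$.

Let $P$ be the set of paths that end at $v$ and do not visit $v$ earlier, including $v$ itself. By [1], $p^*q=\delta_{p,q}v$ for $p,q\in P$. Any path ending at $v$ has the form $pc^n$ with $p\in P$, so it lies in $W=\sum_{p\in P}pR$.

We claim that $W$ is a left ideal. For a generator $g$ and $p\in P$, the product $gp$ is zero or a path ending at $v$, by [2] if $p\ne v$ and by (i) and (ii) if $p=v$. The only exception is
$$e_1^*v=e_1^*cc^*=(e_1^*c)\,c^{-1},$$
which also lies in $W$, because $e_1^*c$ is a path ending at $v$. As $WR\subseteq W$, the claim follows.

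Since $v\in W\subseteq Av$, we have $Av=W$. Applying the involution, we get $AvA=WW^*=\sum_{p,q\in P}pRq^*$. Because $p^*q=\delta_{p,q}v$, the surjection
$$M_P(R)\to AvA,\qquad (a_{pq})\mapsto x=\sum_{p,q}p\,a_{pq}\,q^*,$$
is an algebra homomorphism. It is injective because $a_{pq}=p^*xq$. ∎

Let $J$ be the ideal of $A$ generated by the terminal vertices.

**Lemma 4.** *If $x\in A$ and $xJ=(0)$, then $x=0$.*

*Proof:* The set $X=\{x\in A\mid xJ=(0)\}$ is an ideal, and it is graded because $J$ is. Suppose that $x\in X$ is nonzero and homogeneous. By (iv), the identity of $A$ is $\sum_e ee^*$ plus the sum of the sinks. The sinks lie in $J$, so $xe\ne0$ for some edge $e$. Repeating the argument with $xe$, we find arbitrarily long paths $q$ with $xq\neq0$.

For $q$ long enough, [2] shows that $xq=\sum_p\lambda_pp$ is a linear combination of paths, all of the same length by homogeneity. Take $p$ with $\lambda_p\neq0$. By [1], $p^*xq=\lambda_pr(p)$, so $r(p)\in X$. But a path $u$ from $r(p)$ to a terminal vertex belongs to $J$, and $r(p)u=u\ne0$ by [1]. This is a contradiction. ∎

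**Corollary 5.** *The blocks of $A$ are exactly the ideals $AvA$ with $v$ terminal, and $J$ is their direct sum.*

*Proof:* These ideals are blocks by Lemma 3. Any block $B$ satisfies $BJ\neq(0)$ by Lemma 4, so $B\cdot AvA\ne(0)$ for some terminal $v$. Then $B=AvA$ by Lemma 2. Finally, if $x$ lies both in $B$ and in the sum of the other blocks, then $x\in Bx=(0)$, again by Lemma 2. ∎

*Proof of Theorem 1:* Let $I_0$ be the sum of those blocks of $L$ that are simple rings. As long as $I_i\ne L$, define $I_{i+1}$ by
$$I_{i+1}/I_i=\text{the sum of all blocks of }L/I_i.$$
This definition refers only to the ring structure of $L$, which gives *c*.

By Lemma 3 and Corollary 5 with $A=L$, the ideal $I_0$ is generated by the sinks of $\Gamma$ and satisfies *a*.

Suppose that $I_i\neq L$ is generated by vertices and contains the sinks of $\Gamma$, and take $A=L/I_i$. The graph $\Gamma_A$ is nonempty and has no sinks. By Lemma 3 and Corollary 5, the factor $I_{i+1}/I_i=J$ satisfies *b*, and $I_{i+1}$ is again generated by vertices. Since $\Gamma_A$ has a terminal vertex, $I_{i+1}$ contains more vertices than $I_i$. Hence the chain reaches $L$ in at most $|V|$ steps. ∎

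It remains to justify Remark 1. An algebra is *locally finite* if its finitely generated subalgebras are finite dimensional, and the *locally finite radical* is its largest locally finite ideal. By *a*, the ideal $I_0$ is locally finite.

Let $N$ be a locally finite ideal of $A=L/I_0$. It meets each block of $A$ in some $M_P(\mathfrak a)$, where $\mathfrak a$ is an ideal of $F[t^{-1},t]$. A nonzero such ideal contains an element transcendental over $F$, so $\mathfrak a=(0)$. Thus $NJ=(0)$, and $N=(0)$ by Lemma 4. Every locally finite ideal of $L$ therefore has zero image in $A$, that is, it lies in $I_0$.

---

1. Abrams G, Aranda Pino G (2005) The Leavitt path algebra of a graph. *J Algebra* 293(2):319–334.
2. Ara P, Moreno MA, Pardo E (2007) Nonstable K-theory for graph algebras. *Algebr Represent Theory* 10(2):157–178.
3. Alahmadi A, Alsulami H, Jain SK, Zelmanov E (2012) Leavitt path algebras of finite Gelfand–Kirillov dimension. *J Algebra Appl* 11(6):1250225.
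4. Alahmadi A, Alsulami H, Jain SK, Zelmanov E (2013) Structure of Leavitt path algebras of polynomial growth. *Proc Natl Acad Sci USA* 110(38):15222–15224; arXiv:1401.2140.
5. Rangaswamy KM (2014) Notes on simple modules over Leavitt path algebras. arXiv:1401.6589.
6. Rangaswamy KM (2015) Leavitt path algebras with finitely presented irreducible representations. arXiv:1501.01781.
7. Koç A, Özaydın M (2022) Classification of Leavitt path algebras with Gelfand–Kirillov dimension <4 up to Morita equivalence. arXiv:2208.06357.
8. Abrams G, Ara P, Siles Molina M (2017) *Leavitt Path Algebras*. Lecture Notes in Mathematics 2191 (Springer, London), Chap 2.
9. Aranda Pino G, Brox J, Siles Molina M (2015) Cycles in Leavitt path algebras by means of idempotents. *Forum Math* 27:601–633.
10. Cam V, Gil Canto C, Kanuni M, Siles Molina M (2019) Largest ideals in Leavitt path algebras. arXiv:1905.10160.
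11. Gil Canto C, Martín Barquero D, Martín González C (2020) Invariant ideals in Leavitt path algebras. arXiv:2006.12876.
12. Abrams G, Aranda Pino G, Perera F, Siles Molina M (2010) Chain conditions for Leavitt path algebras. *Forum Math* 22(1):95–114.
13. Corrales García MG, Martín Barquero D, Martín González C, Siles Molina M, Solanilla Hernández JF (2016) Extreme cycles. The center of a Leavitt path algebra. *Publ Mat* 60(1):235–263.
14. Tomforde M (2007) Uniqueness theorems and ideal structure for Leavitt path algebras. *J Algebra* 318(1):270–299.
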